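\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Eq#1{Eq.~(\ref{#1})}
\def\lb{\boldsymbol{\ell}}
\def\qb{\mathbf{q}}
\def\ub{\mathbf{u}}
\def\nb{\mathbf{n}}
\def\K{{\cal K}}
\def\HH{\mathbb{H}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\uv{{\rm UV}}

\title{\bf Analytic integrands for total decay rates to all orders\\ in the loop-tree duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the loop-tree duality (LTD), the nonintegrable singularities of a decay rate cancel locally in the sum over phase-space residues. We prove that for total rates this sum is real-analytic in an explicit set of sector variables, including all soft, collinear, threshold and ultraviolet limits and their overlaps. The result holds at any number of loops, for arbitrary masses, numerators and raised propagators. It requires that the decay energy is not exactly at a production threshold, and that the renormalised two-point function converges absolutely at Euclidean momenta, as it does in QED and QCD with BPHZL subtractions. As a consequence, a deterministic quadrature with $N$ points computes the rate from an $L$-loop two-point function with an error ${\cal O}(\exp(-cN^{1/(3L-4)}))$, in four space-time dimensions and with real momenta. We also bound the sum over residues by the Euclidean integrand, uniformly in the masses, and apply the bound to the massless limit of a scalar decay at NNLO.
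\end{abstract}

\section{Introduction}
\label{sec:intro}

LTD causal unitary, proposed in Ref.~\cite{Rewording}, builds a decay rate from the residues of a vacuum amplitude in the loop-tree duality (LTD)~\cite{Catani}. Its first application appeared in Ref.~\cite{Source}. There, the total rates of $H\to q\bar q$, $\gamma^*\to q\bar q$ and $\Phi\to\phi\phi$ were integrated by Monte Carlo at next-to-leading order (NLO), and the cancellation of collinear singularities was displayed for one scalar topology at the following order (NNLO). In this paper we determine how regular the summed integrand of a total rate is at an arbitrary order, and what this implies for its integration.

Let the decaying particle $a$ be at rest, with mass $\sqrt s$. Opening its line in a vacuum diagram with $\Lambda$ loops leaves a two-point diagram with $L=\Lambda-1$ loops and external momentum $(z,{\bf 0})$. We take this diagram to be one-particle irreducible, with $L\ge2$, and collect its spatial loop momenta in $\lb=(\lb_1,\ldots,\lb_L)\in\mathbb{R}^{3L}$. The three-momentum $\qb_e$ of each line $e$ is a nonzero real linear combination of the $\lb_j$, and these combinations span the loop momenta. For masses $m_e\ge0$ and a nonempty set of lines $S$, we write
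\beq
E_e\equiv q_{e,0}^{(+)}=\sqrt{\qb_e^2+m_e^2}~,\qquad
\lambda_S=\sum_{e\in S}E_e~,\qquad M_S=\sum_{e\in S}m_e~.
\eeq
Integration over the loop energies gives an integrand of the causal form (see Refs.~\cite{Causal,cLTD} and Eq.~(2.2) of Ref.~\cite{LU2})
\beq
F(\lb;z)=\frac{P(\lb,E,z)}{\prod_{V\in{\cal V}}\lambda_V\,\prod_{C\in\Sigma}\left(\lambda_C^2-z^2\right)}~.
\label{eq:F}
\eeq
Here $P$ is a polynomial of degree at most $\kappa$ in $z$, while ${\cal V}$ and $\Sigma$ are finite lists of sets of lines, in which repetitions are allowed. The members of $\Sigma$ are the cuts, and a cut is \emph{open} if $M_C<\sqrt s$. This form is preserved by sums, so $F$ may stand for several diagrams together with their local counterterms. We average over the polarisations of $a$, so that $F$ is invariant under rotations.

For simple poles, the phase-space residue ${\cal A}_{\rm D}(Ca)$ of Ref.~\cite{Source} is the coefficient of $1/(\lambda_C-z)$ in $F$, and the total rate is
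\beq
\Gamma=\frac{1}{2\sqrt s}\int\frac{d^{3L}\lb}{(2\pi)^{3L}}\sum_C{\cal A}_{\rm D}(Ca)\,2\pi\,\delta(\lambda_C-\sqrt s)~.
\eeq
Along a ray $t\lb$ with all $\qb_e\neq{\bf 0}$, the energy $\lambda_C(t)$ increases from $M_C$ to infinity. Each open cut is therefore on shell at exactly one point $t_C>0$. Using the delta functions for the radial integration, we obtain
\beq
\Gamma=\frac{\pi}{(2\pi)^{3L}\sqrt s}\int_{S^{3L-1}}d\Omega\;\K(\lb)~,\qquad
\K(\lb)=\sum_{t>0}{\rm Res}_t\left[t^{3L-1}F(t\lb;\sqrt s)\right].
\label{eq:master}
\eeq
The function $\K$ is homogeneous of degree $-3L$. We use \Eq{eq:master} also for multiple poles, and show in Appendix~\ref{app:optical} that it agrees with the optical theorem. Two conditions will appear:
\begin{itemize}
\item[(T)] $\sqrt s\neq M_C$ for every $C\in\Sigma$.
\item[(E)] $F(\lb;\imath Q)$ is absolutely integrable over $\mathbb{R}^{3L}$ for every $Q>0$.
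\end{itemize}
The first excludes finitely many values of $s$. The second involves Euclidean kinematics only.

The closest earlier results are the following. The rescaling in \Eq{eq:master} goes back to Soper~\cite{Soper}. Local Unitarity~\cite{LU1,LU2} extends it to all orders, writes the cuts as residues in $t$, and uses divided differences to prove that final-state infrared (IR) singularities cancel for IR-safe observables. It has been applied at NNLO in QCD. Sterman and Venkata~\cite{SV} obtain a locally finite expression in time-ordered perturbation theory. In both approaches the integrand retains singularities, whose integrability is established by power counting. They are handled in practice by importance sampling~\cite{LU1,Tropical}, with the Monte Carlo error ${\cal O}(N^{-1/2})$. Recently, D\"olz, Duhr, Kova\v{c}i\'c and Semper~\cite{Quadrature} proved stretched-exponential convergence of a deterministic quadrature for LTD integrals with several external legs. Their proof concerns one loop and Euclidean kinematics, with a proof of concept above threshold.

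Under conditions (T) and (E), we prove three statements at every loop order and in physical kinematics. First, in sector variables that depend only on the line momenta, the integrand of \Eq{eq:master} has no singularity, integrable or otherwise: it is real-analytic on the closed sectors. Second, $\K$ is bounded pointwise by the Euclidean integrand, with a constant that stays finite when masses vanish. Third, an explicit quadrature $\Gamma_N$, which evaluates $\K$ at $N$ real points, satisfies
\beq
|\Gamma-\Gamma_N|\le c_1\exp\left(-c_2N^{1/(3L-4)}\right),\qquad c_1,c_2>0~.
\label{eq:rate}
\eeq
An accuracy $\varepsilon$ thus costs a power of $\log(1/\varepsilon)$ evaluations, compared with $\varepsilon^{-2}$ for Monte Carlo and $\varepsilon^{-1}$ for quantum amplitude estimation~\cite{Quantum}. All three statements concern the sum over all cuts with equal weights. For general observables, threshold singularities need not cancel locally~\cite{Comment} (see also Ref.~\cite{Reply}).

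Section~\ref{sec:analytic} introduces the sector variables and proves analyticity. Section~\ref{sec:uv} explains how condition (E) is met in gauge theories and derives the uniform bound. Section~\ref{sec:examples} treats the scalar decays of Ref.~\cite{Source} at NLO and NNLO. The quadrature is constructed in Section~\ref{sec:numeric}, and Section~\ref{sec:conclusions} contains our conclusions.

\section{Analyticity of the sum over phase-space residues}
\label{sec:analytic}

We use momentum-space analogues of Hepp sectors~\cite{Hepp,BH}, based on the ordering of scales familiar from power-counting theorems~\cite{Weinberg,LZ}. Let $B=(b_1,\ldots,b_L)$ be an ordered list of lines whose momenta form a basis of the loop momenta, and expand $\qb_e=\sum_ic_{ei}\,\qb_{b_i}$. The \emph{level} $i(e)$ is the largest $i$ with $c_{ei}\neq0$, and the level $i(C)$ of a cut is the largest level of its lines. We parametrise rays by
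\beq
\qb_{b_i}=r_i\,\nb_i~,\qquad \nb_i\in S^2~,\qquad r_i=y_i\cdots y_{L-1}~,\qquad r_L=1~.
\eeq
The ratio $r_i/r_j$ is a monomial in $y$ whenever $i\le j$. Every line momentum factorises as
\beq
\qb_e=r_{i(e)}\,\ub_e~,\qquad
\ub_e=\sum_{j\le i(e)}c_{ej}\,\frac{r_j}{r_{i(e)}}\,\nb_j~,
\label{eq:u}
\eeq
with $\ub_e$ polynomial in $(y,\nb)$. Since $\K$ is homogeneous of degree $-3L$,
\beq
d\Omega\;\K=J_B\,W_B\,\prod_{i=1}^{L-1}dy_i\prod_{i=1}^Ld\nb_i~,\qquad
W_B=\frac{(r_1\cdots r_L)^3}{y_1\cdots y_{L-1}}\;\K\big(\lb(y,\nb)\big)~,
\label{eq:W}
\eeq
where $J_B$ is the constant Jacobian of the change of basis. We denote by $U_B$ the set where all $y_i\ge0$ and all $\ub_e\neq{\bf 0}$. It includes points at which any number of the $y_i$ vanish.

The compact sectors $\{y_i\le1,\ |\ub_e|\ge1\}\subset U_B$ cover all rays with nonvanishing line momenta. To see this, choose successively for $b_i$ a line of smallest $|\qb_e|$ among those linearly independent of $b_1,\ldots,b_{i-1}$. Then $y_i\le1$. A line of level $i$ was a candidate at step $i$, so $|\ub_e|\ge1$.

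\begin{theorem}
\label{th:analytic}
Let $F$ have the form in \Eq{eq:F} and satisfy {\rm (T)}.
\begin{itemize}
\item[(a)] $\K$ is absolutely integrable on $S^{3L-1}$ if and only if every $W_B$ extends to a real-analytic function on $U_B$.
\item[(b)] Both properties hold if $F$ satisfies {\rm (E)}.
\end{itemize}
\end{theorem}

The proof uses two elementary facts. The first concerns the half-plane $\HH=\{\re t>0\}$. If $\alpha,\alpha'\ge0$ are not both zero, the principal root $\sqrt{\alpha t^2+\alpha'}$ is holomorphic on $\HH$ and has positive real part. If $\alpha>0$, its imaginary part has the sign of $\im t$. Hence, if some line of $C$ has nonzero momentum, $\lambda_C(t)^2-s$ has exactly one zero in $\HH$ when $C$ is open, and none otherwise. This zero is positive and simple.

The second is a \emph{division property}. Let $g$ be analytic near a real point at which $y_i=0$ for $i\in Z$, and put $y_Z=\prod_{i\in Z}y_i$. Suppose that $g/y_Z^{\nu+1}$ is absolutely integrable near that point on the side $y_i>0$. Then $g$ is divisible by $y_Z^{\nu+1}$. Indeed, for $g\not\equiv0$ and $i\in Z$, write $g=y_i^kg_k$, with $g_k$ not identically zero on $y_i=0$. Then $g_k\neq0$ at some real point of that face where the other $y_j$ are positive. Integrability near that point forces $k\ge\nu+1$. Since this holds for each $i\in Z$, every term of the Taylor series of $g$ contains $y_Z^{\nu+1}$.

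\begin{proof}[Proof of Theorem~\ref{th:analytic}]
Write $p=(y,\nb)$, fix $p^*\in U_B$, and let $Z=\{i:y_i^*=0\}$. Divide $1,\ldots,L$ into blocks of consecutive levels, each ending at an element $h\in Z\cup\{L\}$. For a given block, set
\beq
t=\tau/r_h~,\qquad \rho_i=r_i/r_h~,\qquad\text{so that}\qquad t\,\qb_e=\tau\rho_{i(e)}\ub_e~.
\eeq
As $p\to p^*$, the ratio $\rho_i$ tends to zero, to a positive number or to infinity, according to whether $i$ lies below, in or above the block. We call a function of $(\tau,p)$ \emph{regular} if it is holomorphic in a complex neighbourhood of $\HH\times\{p^*\}$. All energies below are evaluated at $t\lb$.

\medskip\noindent\emph{Step 1: factorisation.}
Let $w(e)=i(e)$ for a massless line, and $w(e)=\max(i(e),h)$ for a massive one. Then $E_e=\rho_{w(e)}\widetilde E_e$, with
\beq
\widetilde E_e^2=\tau^2\left(\frac{r_{i(e)}}{r_{w(e)}}\right)^2\ub_e^2+m_e^2\left(\frac{r_h}{r_{w(e)}}\right)^2 .
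\eeq
The right-hand side is a polynomial. At $p^*$ it equals $\alpha\tau^2+\alpha'$, with $\alpha,\alpha'\ge0$. If $w(e)=i(e)$, then $\alpha>0$. Otherwise $\alpha'=m_e^2>0$. Thus $\widetilde E_e$ is regular, and has positive real part at $p^*$. With $w(S)=\max_{e\in S}w(e)$, the same is true of
\beq
\widetilde\lambda_S=\frac{\lambda_S}{\rho_{w(S)}}=\sum_{e\in S}\frac{r_{w(e)}}{r_{w(S)}}\,\widetilde E_e~,
\eeq
because the coefficients are monomials, nonnegative at $p^*$, and one of them equals one. In particular, $1/\widetilde\lambda_S$ is regular. For each cut we define the regular function
\beq
D_C(z)=\begin{cases}
\lambda_C^2-z^2~, & i(C)\le h~,\\[2pt]
\widetilde\lambda_C^2-z^2\,(r_h/r_{i(C)})^2~, & i(C)>h~.
\end{cases}
\eeq
In the second case $\lambda_C^2-z^2=\rho_{i(C)}^2D_C(z)$. Each $\rho_i$ is a Laurent monomial in $y$, and $1/y_i$ is regular for $i\notin Z$. Substitution in \Eq{eq:F} therefore gives
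\beq
\tau^{3L}(\rho_1\cdots\rho_L)^3\,F(t\lb;z)=\frac{\sum_{k=0}^{\kappa}G_k(\tau,p)\,z^k}{y_Z^{\nu}\,\prod_{C\in\Sigma}D_C(z)}~,
\label{eq:normal}
\eeq
with regular functions $G_k$. The integer $\nu\ge0$ can be chosen to be the same for all blocks.

\medskip\noindent\emph{Step 2: a fixed contour for each block.}
Set $p=p^*$ and $z=\sqrt s$. If $i(C)$ lies above the block, then $D_C=\widetilde\lambda_C^2\neq0$. If it lies below, then $D_C=M_C^2-s$, which is nonzero by (T). If it lies in the block, some line of $C$ has nonzero momentum at $p^*$. Then $D_C$ has one zero in $\HH$ if $C$ is open, and none otherwise.

Choose a closed disc $\Delta_h\subset\HH$ with all these zeros in its interior. By Rouch\'e's theorem, for $p$ near $p^*$ no $D_C$ vanishes on $\partial\Delta_h$, and each keeps its number of zeros in $\Delta_h$. For real $p$ with all $y_i>0$, the only possible zero of $D_C$ is $\tau=r_ht_C$. So $\Delta_h$ contains exactly the poles of the open cuts whose level lies in the block. Every pole is counted once in the sum over blocks, and
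\beq
(r_1\cdots r_L)^3\,\K=\frac{1}{y_Z^\nu}\sum_h\oint_{\partial\Delta_h}\frac{d\tau}{2\pi\imath\,\tau}\;
\frac{\sum_kG_k\,s^{k/2}}{\prod_CD_C(\sqrt s)}~,
\label{eq:contour}
\eeq
where $G_k$ and $D_C$ depend on $h$. The integrals are holomorphic in $p$ near $p^*$. By \Eq{eq:W}, $W_B=g/y_Z^{\nu+1}$ with $g$ analytic.

If $\K$ is integrable, the division property shows that $W_B$ is analytic at $p^*$. Conversely, analytic functions $W_B$ are bounded on the compact sectors, so $\K$ is integrable. This proves (a).

\medskip\noindent\emph{Step 3: the Euclidean condition.}
For a fixed block, the variables $\tau>0$, $y_i>0$ and $\nb_i$ are coordinates on the full space of loop momenta, with volume element
\beq
J_B\,\tau^{3L}(\rho_1\cdots\rho_L)^3\,\frac{d\tau}{\tau}\prod_{i=1}^{L-1}\frac{dy_i}{y_i}\prod_{i=1}^Ld\nb_i~.
\eeq
The functions $D_C(\imath Q)$ are bounded near $(\tau,p)=(1,p^*)$. Condition (E) and \Eq{eq:normal} then imply that $y_Z^{-\nu-1}\sum_kG_k\,(\imath Q)^k$ is integrable there. Taking $\kappa+1$ distinct values of $Q$ and inverting the Vandermonde matrix, we find that each $G_k/y_Z^{\nu+1}$ is integrable separately.

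By the division property, $G_k$ is divisible by $y_Z^{\nu+1}$ near $\tau=1$. Its Taylor coefficients at $p^*$ are holomorphic functions of $\tau\in\HH$, so those that vanish near $\tau=1$ vanish everywhere. Hence $G_k/y_Z^{\nu+1}$ is regular, and \Eq{eq:contour} shows that $W_B$ is analytic at $p^*$.
\end{proof}

The singularities of the individual residues have a simple interpretation in \Eq{eq:contour}. Collinear and threshold singularities are collisions of poles inside a disc, to which the contour integral is insensitive. Soft and ultraviolet (UV) limits are the faces $y_i=0$, with $i<h$ and $i\ge h$ respectively. Their strength is fixed by the functions $G_k$, which do not depend on $z$ and can therefore be examined in the Euclidean region.

\section{Local UV renormalisation and the massless limit}
\label{sec:uv}

Condition (E) is supplied by the convergence theorem for BPHZL subtractions~\cite{LZ,Lowenstein}, summarised in Ref.~\cite{Duch}. Assign IR dimension $2$ to a massive field, $3/2$ to a massless Dirac field, and $1$ to a massless boson or ghost and to each derivative. If every vertex has IR dimension at least four, the subtracted Euclidean integrand of each one-particle irreducible diagram is absolutely integrable at nonexceptional external momenta. For a two-point function this means $Q\neq0$, and Fubini's theorem gives (E).

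The subtractions preserve the form of \Eq{eq:F}. Each term of the forest formula is a polynomial times the propagators of several reduced diagrams with independent loop momenta, to each of which the causal representation applies. Only the outermost reduced diagram can have $z$ in its denominators. The counterterm lines thus enter only the list ${\cal V}$, and introduce no new thresholds.

The vertices of QED and QCD in the Feynman gauge satisfy the hypothesis, for massive or massless fermions. So does the coupling of a massive neutral scalar or vector to a fermion bilinear. Theorem~\ref{th:analytic} therefore applies, diagram by diagram, to the inclusive decays $H\to q\bar q+X$ and $\gamma^*\to q\bar q+X$ at every order in the strong coupling. The finite counterterms that restore the gauge identities and fix the renormalisation scheme are further vertices of the same class, whose coefficients are a separate input.

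Theorem~\ref{th:analytic} concerns fixed masses. To control their variation, we define
\beq
\delta=\min_{C\in\Sigma}\frac{|\sqrt s-M_C|}{\max(\sqrt s,M_C)}~,\qquad
Q_j=\frac{j+1}{\kappa+1}\sqrt s~,\quad j=0,\ldots,\kappa~.
\eeq
By the \emph{size} of $F$ we mean $L$, $\kappa$, the number of lines, the degree of $P$, and the lengths $|{\cal V}|$ and $|\Sigma|$.

\begin{theorem}
\label{th:bound}
There is a constant $A$, depending only on the size of $F$, such that
\beq
|\K(\lb)|\le\frac{A}{\delta^{|\Sigma|}}\sum_{j=0}^{\kappa}\int_0^\infty dt\;t^{3L-1}\,|F(t\lb;\imath Q_j)|
\label{eq:bound}
\eeq
whenever $\delta>0$ and all $\qb_e\neq{\bf 0}$.
\end{theorem}

\begin{proof}
Let ${\cal L}_j$ be the Lagrange polynomials of the nodes $\imath Q_j$. Interpolating $P$ in $z$ gives the identity
\beq
F(t\lb;z)=\sum_{j=0}^{\kappa}{\cal L}_j(z)\,F(t\lb;\imath Q_j)\prod_{C\in\Sigma}\frac{\lambda_C(t)^2+Q_j^2}{\lambda_C(t)^2-z^2}~,\qquad t\in\HH~.
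\label{eq:interp}
\eeq
The numbers ${\cal L}_j(\sqrt s)$ depend only on $j$ and $\kappa$. Write $\K$ as an integral over the boundary of the union of the discs $|t-t_C|\le t_C/2$, with $C$ open. This contour has $\oint|dt/t|\le2\pi|\Sigma|$. On it, $|\arg t|\le\pi/6$ and $|t-t_C|\ge t_C/2$ for all open $C$, which implies $|t-t_C|\ge\frac13\max(|t|,t_C)$.

By Lemma~\ref{lem:gap} of Appendix~\ref{app:estimates}, each factor of the product in \Eq{eq:interp} has modulus at most $18/\delta$ on the contour, at $z=\sqrt s$. By Lemma~\ref{lem:bernstein}, $|t^{3L}F(t\lb;\imath Q_j)|$ is at most $A_0$ times the $j$th integral in \Eq{eq:bound}. Multiplying these estimates proves the theorem.
\end{proof}

The bound gives a precise form to the smooth massless limit observed in Ref.~\cite{Source}.

\begin{corollary}
\label{cor:massless}
Let the masses and the coefficients of $P$ depend continuously on a parameter $m\ge0$. Suppose that $F_0$ satisfies {\rm (T)} and {\rm (E)}, and that $F_m(\,\cdot\,;\imath Q_j)\to F_0(\,\cdot\,;\imath Q_j)$ in $L^1(\mathbb{R}^{3L})$ for each $j$ as $m\to0$. Then $\K_m\to\K_0$ in $L^1(S^{3L-1})$, and in particular $\Gamma_m\to\Gamma_0$.
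\end{corollary}

\begin{proof}
For fixed $\lb$ and small $m$, one contour encloses all the poles, so $\K_m\to\K_0$ almost everywhere. Moreover, $\delta$ stays away from zero, and the radial integrals in \Eq{eq:bound} converge in $L^1(S^{3L-1})$. The $\K_m$ are thus uniformly integrable along any sequence $m\to0$, and Vitali's theorem applies.
\end{proof}

\section{Scalar decay rates at NLO and NNLO}
\label{sec:examples}

At NLO, suppose that every line, counterterms included, carries one of the momenta $\lb_1$, $\lb_2$ and $\lb_{12}=\lb_1+\lb_2$, up to a sign. The sectors are the six orderings of their moduli. In increasing order, we parametrise the moduli as $(y,\,1,\,1+yv)$, with $y,v\in[0,1]$. With suitable orientations, $\nb_1\cdot\nb_2=v+y(v^2-1)/2$, and \Eq{eq:master} becomes
\beq
\Gamma^{(1)}=\frac{1}{8\pi^3\sqrt s}\sum_{\rm orderings}\int_0^1dy\int_0^1dv\;y^2(1+yv)\,\K~.
\label{eq:squares}
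\eeq
Under (T) and (E), $W_B=y^2\K$ is analytic in the angle between $\nb_1$ and $\nb_2$. By rotational invariance it is even in this angle, and hence analytic in its cosine. Each of the six integrands is therefore analytic on the closed unit square.

For $\Phi\to\phi\phi$ we adopt the labels and normalisation of Ref.~\cite{Source}, in which $E_1=|\lb_{12}|$, $E_2=E_3=(\lb_1^2+m^2)^{1/2}$ and $E_4=E_5=(\lb_2^2+m^2)^{1/2}$. The two-point diagram is the kite, with
\beq
F=\frac{s^2}{2E_1E_3E_5\,\lambda_{135}}\;
\frac{\lambda_{135}^2-z^2+(\lambda_{135}+\lambda_{23})(\lambda_{135}+\lambda_{45})}
{(\lambda_{23}^2-z^2)(\lambda_{45}^2-z^2)(\lambda_{135}^2-z^2)}~.
\label{eq:kite}
\eeq
Its poles at positive $z$ reproduce the phase-space residues given there. The four-dimensional Euclidean integrand is positive and bounded by its massless value, whose integral is $6\zeta_3s^2/((4\pi)^4Q^2)$~\cite{CT}. So (E) holds, and Theorem~\ref{th:analytic} applies for all $0\le m<\sqrt s/2$.

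Two limits serve as checks. At $m=0$, the function $t^5F(t\lb;\sqrt s)$ is rational and odd in $t$, regular at the origin, and ${\cal O}(t^{-3})$ at infinity. Its residues at $\pm t_C$ are equal, and all its residues add up to zero. Thus $\K=0$ at every point, in agreement with the vanishing massless rate.

For $\beta=\sqrt{1-4m^2/s}\to0$, the three-particle residue vanishes. The two-particle poles lie at momenta of order $\beta\sqrt s$, where
\beq
F\simeq\frac{s}{4\,\lb_{12}^2\,(\lb_1^2-\beta^2s/4)(\lb_2^2-\beta^2s/4)}~,\qquad\text{so that}\qquad
\K\to\frac{s}{8\,\lb_1^2\,\lb_2^2\,\lb_{12}^2}~.
\eeq
Each integrand in \Eq{eq:squares} tends to $s/(8(1+yv))$, whose integral is $\pi^2s/96$. The six limits add up to a rate $\sqrt s/(128\pi)$, which is the threshold value of the analytic result in Appendix~B of Ref.~\cite{Source}.

The NNLO topology of Ref.~\cite{Source} was not integrated there. Its Euclidean integrand is that of the kite multiplied by $g_\Phi^{(2)}s$ and by the subtracted bubble
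\beq
I_m=\frac{1}{(\ell_4^2+m^2)\big((\ell_4+q_1)^2+m^2\big)}-\frac{1}{(\ell_4^2+\mu_\uv^2)^2}~,
\eeq
where $q_1$ is the four-momentum of the central line. Let $R=2|q_1|+\mu_\uv+\sqrt s$ and $m<\sqrt s/2$. For $|\ell_4|\le R$, we bound $|I_m|$ by the sum of the moduli of its two terms at $m=0$. For $|\ell_4|>R$, we have $|I_m|\le{\rm const}\times R/|\ell_4|^5$.

This majorant is independent of $m$, and its integral over $\ell_4$ is ${\cal O}(1+|\log(q_1^2/s)|)$. By power counting, the massless kite still converges when the power of its central propagator is changed slightly, so the logarithm is integrable. Hence (E) holds, and the NNLO integrand is analytic in the sector variables for $\sqrt s>2m$, $\sqrt s\neq4m$.

By dominated convergence, Corollary~\ref{cor:massless} applies as well. At $m=0$ the bubble integrates to $(2+\log(\mu_\uv^2/q_1^2))/(4\pi)^2$. Dimensional analysis then fixes the two-point function to be
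\beq
\Pi(\imath Q)=\frac{g_\Phi^{(2)}s^3}{(4\pi)^6\,Q^2}\left(6\zeta_3\log\frac{\mu_\uv^2}{Q^2}+{\rm const}\right).
\eeq
Its discontinuity, through \Eq{eq:optical}, gives
\beq
\lim_{m\to0}\Gamma^{(2)}_{\Phi\to\phi\phi}=-\frac{6\pi\zeta_3}{(4\pi)^6}\;g_\Phi^{(2)}\,s^{3/2}~.
\eeq

\section{Numerical integration}
\label{sec:numeric}

Beyond two loops the sectors have curved boundaries, which we avoid with a partition of unity. A fixed cutoff function cannot be analytic. We therefore let the cutoff depend on the order $n\ge1$ of the quadrature, following the idea of Ehrenpreis cutoffs (see Ref.~\cite{Hormander}). Set $\phi_n(x)=1$ for $x\le1$, $\phi_n(x)=0$ for $x\ge2$, and
\beq
\phi_n(x)=\frac{(2n+1)!}{(n!)^2}\int_x^2dv\,(v-1)^n(2-v)^n~,\qquad 1\le x\le2~.
\eeq
This function has $n$ continuous derivatives. Each of its three polynomial pieces is bounded by $c^n$ on the complex disc $|x|\le3$, with $c$ independent of $n$. We enumerate the ordered bases in any way, and define
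\beq
\psi_B=\prod_{i=1}^{L-1}\phi_n\!\left(\frac{|\qb_{b_i}|}{|\qb_{b_{i+1}}|}\right)\prod_e\phi_n\!\left(\frac{|\qb_{b_{i(e)}}|}{|\qb_e|}\right),\qquad
\chi_B=\psi_B\prod_{B'<B}(1-\psi_{B'})~.
\label{eq:chi}
\eeq
Since $\psi_B=1$ on the sector of $B$ and the sectors cover, $\sum_B\chi_B=1-\prod_B(1-\psi_B)=1$. The support of $\chi_B$ lies in the compact set $X_B=\{y_i\le2,\ |\ub_e|\ge1/2\}\subset U_B$.

We describe each $\nb_i$ by polar angles $(\theta_i,\varphi_i)$, and use rotational invariance to set $\theta_L=\varphi_{L-1}=0$. The remaining angles and $y\in[0,2]^{L-1}$ range over a box ${\cal Q}$ of dimension $3L-4$. For every $n$,
\beq
\Gamma=\frac{1}{(2\pi)^{3L-3}\sqrt s}\sum_BJ_B\int_{\cal Q}f_B~,\qquad
f_B=\chi_B\,W_B\prod_{i=1}^{L-1}\sin\theta_i~,
\label{eq:box}
\eeq
where $f_B=0$ outside $X_B$. Under (T) and (E) the functions $f_B$ are bounded, so uniform Monte Carlo sampling already has finite variance at every order.

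Now divide each side of ${\cal Q}$ into $n_0$ equal intervals, and use the $n$-point Gauss--Legendre rule on each. Let $\Gamma_N$ be the result of the product rule in \Eq{eq:box}. It uses $N=n_B(n_0n)^{3L-4}$ points, where $n_B$ is the number of ordered bases.

\begin{theorem}
\label{th:quadrature}
Under {\rm (T)} and {\rm (E)}, for every sufficiently large fixed $n_0$ there is a constant $c_1$ such that $|\Gamma-\Gamma_N|\le c_1\,2^{-n}$ for all $n\ge1$. In particular, \Eq{eq:rate} holds.
\end{theorem}

\begin{proof}
We first show that $f_B$ has $n$ continuous derivatives on ${\cal Q}$, and that along each coordinate
\beq
|\partial^nf_B|\le n!\,c_3^n~,
\label{eq:derivative}
\eeq
with $c_3$ independent of $n$. Outside $X_B$ there is nothing to prove. Near a point of $X_B$, consider any ratio $\xi=|\qb_e|/|\qb_{e'}|$ occurring in $\chi_B$. By \Eq{eq:u}, either $\xi$ or $1/\xi$ is analytic there. If its value at the point exceeds $2$ or is infinite, then $\phi_n(\xi)=0$ nearby. Otherwise $\xi$ is holomorphic, with $|\xi|<3$, on a complex ball independent of $n$. By Theorem~\ref{th:analytic}, we may take $W_B$ to be holomorphic and bounded on the same ball. This proves the differentiability.

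At any real argument, the derivatives of $\phi_n$ up to order $n$ agree with those of one of its polynomial pieces. By the chain rule, $\partial^nf_B$ at a real point therefore equals the $n$th derivative of a holomorphic function, obtained by replacing each $\phi_n$ by one such piece. Since $\chi_B$ is a fixed polynomial in the $\phi_n(\xi)$, all these functions are bounded on the ball by a constant to the power $n$. Cauchy's estimate gives \Eq{eq:derivative} on a smaller ball, and finitely many such balls cover $X_B$.

Each interval of the mesh has length at most $2\pi/n_0$. On it, $f_B$ differs from its Taylor polynomial of degree $n-1$ about the midpoint by at most $(\pi c_3/n_0)^n$. The Gauss--Legendre rule integrates that polynomial exactly, and its weights are positive and add up to the length of the interval. Replacing the integrations by quadratures one coordinate at a time, the error for $f_B$ is at most
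\beq
2\,(3L-4)\,{\rm vol}({\cal Q})\left(\frac{\pi c_3}{n_0}\right)^n .
\eeq
It suffices to take $n_0\ge2\pi c_3$ for all $B$.
\end{proof}

Each evaluation of $\K$ requires one root of a monotonic function per open cut, and the residues of $t^{3L-1}F$ at those real points. No threshold subtraction, contour deformation or reduction to master integrals is involved. For a given accuracy $\varepsilon$, the number of evaluations is ${\cal O}(\log^2(1/\varepsilon))$ for the two-body decays at NLO, and ${\cal O}(\log^5(1/\varepsilon))$ at NNLO.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the sum over the phase-space residues of a total decay rate is real-analytic in explicit sector variables, at any perturbative order. The same variables serve for all masses and numerators, and collinear and threshold configurations need no sectors of their own. Away from production thresholds, the only dynamical input is the Euclidean convergence of the renormalised two-point function. Analyticity leads to a deterministic quadrature whose cost is polynomial in the number of digits, and a separate pointwise bound controls the massless limit.

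These results have definite limits. The convergence rate is asymptotic and assumes exact evaluations of $\K$, whose individual residues can cancel strongly. We have not estimated the constants in \Eq{eq:rate} or implemented the quadrature. The number of sectors grows quickly with $L$, so the accuracy at which the method overtakes Monte Carlo remains to be determined. Condition (T) excludes corrections in which the decaying particle itself radiates massless quanta, as in top-quark decay. That case and differential observables require further work.

\appendix
\section{Two estimates along complex rays}
\label{app:estimates}

Throughout this appendix, $\lb$ is fixed and all $\qb_e\neq{\bf 0}$.

\begin{lemma}
\label{lem:gap}
Let $\delta>0$, $t\neq0$, $|\arg t|\le\pi/4$, and $|t-t_C|\ge\frac13\max(|t|,t_C)$ for every open cut. Then, for every $C\in\Sigma$,
\beq
|\lambda_C(t)-\sqrt s|\ge\frac{\delta}{9}\max(|\lambda_C(t)|,\sqrt s)~,\qquad
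|\lambda_C(t)+\sqrt s|\ge\max(|\lambda_C(t)|,\sqrt s)~.
\eeq
\end{lemma}

\begin{proof}
We have $|\arg E_e(t)|\le\pi/4$, $|E_e(t)|\le E_e(|t|)$ and $\re E_e(t)\ge m_e$. The second inequality follows from $\re\lambda_C>0$. If $C$ is not open, then $\sqrt s\le(1-\delta)\,\re\lambda_C$, so $|\lambda_C-\sqrt s|\ge\delta\,\re\lambda_C\ge\delta|\lambda_C|/\sqrt2$, which suffices. If $C$ is open, we use
\beq
\lambda_C(t)-\sqrt s=(t^2-t_C^2)\sum_{e\in C}\frac{\qb_e^2}{E_e(t)+E_e(t_C)}~.
\eeq
Put $T=\max(|t|,t_C)$. Then $|t^2-t_C^2|\ge T^2/3$, and each summand has real part at least $\qb_e^2/(2\sqrt2\,E_e(T))$. Since $T^2\qb_e^2/E_e(T)\ge E_e(T)-m_e$,
\beq
|\lambda_C(t)-\sqrt s|\ge\frac{\lambda_C(T)-M_C}{6\sqrt2}\ge\frac{\delta}{9}\,\lambda_C(T)~.
\eeq
Here we used $M_C\le(1-\delta)\sqrt s$ and $\lambda_C(T)\ge\sqrt s$. Finally, $\lambda_C(T)\ge|\lambda_C(t)|$.
\end{proof}

The second estimate is a Bernstein-type inequality for algebraic functions, of the kind studied in Ref.~\cite{RY}. We give a direct proof.

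\begin{lemma}
\label{lem:bernstein}
There is a constant $A_0$, depending only on the size of $F$, such that for all $Q,R>0$
\beq
\max_{|t-R|\le R/2}|t^{3L}F(t\lb;\imath Q)|\le A_0\int_{R/2}^{3R/2}dt\;t^{3L-1}|F(t\lb;\imath Q)|~.
\eeq
\end{lemma}

\begin{proof}
Rescaling $\lb$, we may set $R=1$. The function $f(t)=t^{3L}F(t\lb;\imath Q)$ is holomorphic on $\HH$, since all $\lambda_S$ have positive real part. The claim is clear for constant $f$, so assume that $f$ is not constant.

Clearing denominators turns $f(t)=c$ into a polynomial equation in $t$ and the $E_e$. We add the equations $E_e^2=t^2\qb_e^2+m_e^2$, which determine the $E_e$ locally because $E_e\neq0$. Each root in $\HH$ then gives an isolated solution of the system. By B\'ezout's theorem, $f$ takes each value at most $\nu_0$ times, with $\nu_0$ depending only on the size of $F$.

If no $A_0$ existed, there would be a sequence of such functions $f_k$, normalised to have maximum modulus one on $|t-1|\le1/2$, with $\int_{1/2}^{3/2}|f_k|\,dt\to0$. Pass to a subsequence for which the at most $2\nu_0$ points where $f_k\in\{0,1\}$ converge on the Riemann sphere, and let $Y$ be the finite set of limits. By Montel's theorem, a further subsequence converges locally uniformly on $\HH\setminus Y$. The limit is not infinite, because of the normalisation. By the maximum principle, the convergence extends across $Y\cap\HH$. The limit is holomorphic on $\HH$, vanishes on $[1/2,3/2]$, and has maximum modulus one on the disc. This is a contradiction.
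\end{proof}

\section{The optical theorem}
\label{app:optical}

Assume (T) and (E). By \Eq{eq:interp}, the two-point function $\Pi(z)=(2\pi)^{-3L}\int d^{3L}\lb\,F(\lb;z)$ converges absolutely and is holomorphic for $\im z\neq0$. We show that \Eq{eq:master} equals
\beq
\Gamma=\frac{\Pi(\sqrt s+\imath0)-\Pi(\sqrt s-\imath0)}{2\imath\sqrt s}~.
\label{eq:optical}
\eeq
Define
\beq
\Pi_\pm(z)=\int\frac{d\Omega}{(2\pi)^{3L}}\int_{\arg t=\mp\pi/8}dt\;t^{3L-1}F(t\lb;z)~,
\eeq
with the rays oriented outwards. An arc $|t|=R$, $|\arg t|\le\pi/8$, lies in the disc of Lemma~\ref{lem:bernstein}. That lemma and (E) have two consequences. The functions $t^{3L-1}F(t\lb;\imath Q_j)$ are absolutely integrable over the rays and the sphere. Also, for almost every direction $\lb$, the functions $t^{3L}F(t\lb;\imath Q_j)$ tend to zero uniformly on the arcs as $R\to0$ or $R\to\infty$.

Let $\re z>0$ and $\im z>0$. Between the positive axis and the lower ray, $\re\lambda_C>0$ and $\im\lambda_C\le0$, so the products in \Eq{eq:interp} are bounded. Cauchy's theorem gives $\Pi(z)=\Pi_+(z)$. In the same way, $\Pi(z)=\Pi_-(z)$ for $\re z>0$ and $\im z<0$.

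Since $\sin(\pi/8)>1/3$, Lemma~\ref{lem:gap} applies on both rays. The products in \Eq{eq:interp} are then uniformly bounded there for $|z-\sqrt s|<\delta\sqrt s/18$, so $\Pi_\pm$ are holomorphic in this disc. Hence $\Pi(\sqrt s\pm\imath0)=\Pi_\pm(\sqrt s)$. Lemma~\ref{lem:gap} also applies on very small and very large arcs. Closing the contour between the two rays, we find
\beq
\Pi_+(\sqrt s)-\Pi_-(\sqrt s)=2\pi\imath\int\frac{d\Omega}{(2\pi)^{3L}}\;\K~,
\eeq
which proves \Eq{eq:optical}.

\end{document}
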